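# Matroid Gromov–Witten invariants and two conjectures of Fehér, Némethi and Rimányi

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fehér, Némethi and Rimányi proved that certain coefficients of the equivariant class of a matrix matroid variety are matroid Gromov–Witten invariants. We prove that every coefficient is such an invariant. For $k$ vectors in $\mathbb C^n$ with $n\ge k$, we recover the whole class from the invariants of the given configuration by an explicit linear formula. Away from certain walls, we compute the invariants as Chern numbers of the moduli space of the configuration. When the configuration spans a subspace of codimension at least two, we show that they are all $0$ or $1$ exactly when it is projectively unique. Finally, we disprove both conjectures of their paper.

## 1. Introduction

Let $C=(v_1,\dots,v_k)$ be a configuration of nonzero vectors in $\mathbb C^n$, with rank function $r_C$ and rank $r$. Let $X_C\subset\mathbb C^{n\times k}$ be the set of matrices with this rank function, and let $Y_C$ be its closure. As in [FNR], we assume that $Y_C$ is pure dimensional.

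The group $G=GL_n\times(\mathbb C^*)^k$ acts on these sets. The moduli space $R=X_C/G$ does not depend on $n\ge r$, and we put $\delta=\dim R$. We call $C$ *projectively unique* if $R$ is a point.

Let $c_i$ and $\gamma_i$ be the Chern classes and Chern roots of $GL_n$. The matrix entry $(i,j)$ has weight $\gamma_i-d_j$, and we put $x_j=-d_j$. Expand the equivariant class as
$$[Y_C]=\sum_{\lambda,q}\kappa_{\lambda,q}\,\Delta_\lambda(c)\,x^q,\qquad \Delta_\lambda(c)=\det(c_{\lambda_i+j-i}),\quad \lambda_1\le n .$$

For $|q|=\operatorname{codim}Y_C$, the *matroid Gromov–Witten invariant* $N(C;q)$ is the number of points of $\mathbb PY_C\subset(\mathbb P^{n-1})^k$ whose $j$-th entry lies in a given general linear space of dimension $q_j$, for every $j$. Put $\mathcal N_C=\sum_qN(C;q)x^q$. For a matrix $D$ with stabilizer $G_D$, let $\phi_D:H^*(BG)\to H^*(BG_D)$ be the restriction map.

### Known results

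The main theorem of [FNR] (Theorem 5.3) states that $\kappa_{\emptyset,q}=N(C;q)$. Equivalently, $[Y_C]|_{c=0}=\mathcal N_C$. The other coefficients are intersection numbers of an auxiliary degeneracy locus, and so are nonnegative [FNR, Theorem 6.1].

Formulas are known for Schubert matroids [FR, KM], for positroids [KLS], and for the closure of a single orbit. For an orbit closure, Li [Li] computed the multidegrees, which are all $0$ or $1$. Berget–Fink [BF] showed that its equivariant class depends only on the matroid, and Lee–Patel–Spink–Tseng [LPST] computed that class. The results on orbits determine $[Y_C]$ only when $\delta=0$. For arbitrary irreducible $Y_C$, log-concavity properties follow from [CLM].

The paper [FNR] asks how the $c$ and $d$ variables are related (Remark 6.3), and when all $N(C;q)$ lie in $\{0,1\}$ (end of §5). It also makes two conjectures, which to my knowledge have remained open.

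**Hierarchy conjecture** [FNR, Conjecture 9.1]. If the set of points of $\mathbb P^{n-1}$ given by the nonzero columns of $D$ is independent, then $Y_D\subset Y_C$ if and only if $\phi_D[Y_C]\neq0$.

This criterion is known when the normal weights at $D$ lie in an open half-space [FP].

**Determination conjecture** [FNR, §8.2]. The class $[Y_C]$ is the only homogeneous polynomial $f$ of its degree that satisfies the following conditions.

- *Interpolation:* $\phi_D(f)=0$ for all $D\notin Y_C$.
- *Enumeration:* $f|_{c=0}=\mathcal N_C$.
- *Width:* each monomial of $f|_{d=0}$ is a product of at most $k-r$ Chern classes.

This is the weakest form of the conjecture, since [FNR] impose only some of these constraints.

### New results

For $B\subset[k]$, let $\Pi_B$ be the product of $x_i-x_j$ over all pairs $i<j$ that meet $B$. Let $\tau_B$ be the linear operator that deletes every monomial divisible by some $x_i^n$ with $i\in B$.

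**Theorem 1.**

(a) *Every coefficient of $[Y_C]$ is a matroid Gromov–Witten invariant. Namely, $\kappa_{\lambda,q}=N(C^\lambda;q^\lambda)$ for the configuration $C^\lambda$ and the vector $q^\lambda$ defined in §3.*

(b) *If $n\ge k$, then*
$$[Y_C]=\sum_{|B|=r}\frac{\tau_B(\Pi_B\,\mathcal N_C)}{\Pi_B}\prod_{j\notin B}\Big(1+\frac{c_1}{x_j}+\dots+\frac{c_n}{x_j^n}\Big).$$

(c) *If $n\ge2$ and $k\ge2n+3$, no linear map sends $\mathcal N_C$ to $[Y_C]$ for all $C$ of rank $2$.*

So the bound in (b) is optimal up to a constant factor.

Write $\theta(S)=\sum_{j\in S}\theta_j$, and similarly for other vectors. Suppose that the matroid of $C$ is connected and $k\ge2$. Call $\theta\in\mathbb Q^k$ *admissible* if $\theta([k])=r$ and, for every nonempty proper subset $S$,
$$0<\theta(S)<r_C(S),\qquad\theta(S)\notin\mathbb Z .$$
Admissible vectors are dense in the base polytope of the matroid. Each one gives a GIT compactification $R_\theta$ of $R$, with a universal rank $r$ bundle $\mathcal E$ and line subbundles $\mathcal L_j$ (see §4). Put $\psi_j=c_1(\mathcal L_j^\vee)$.

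**Theorem 2.** *Let $C$ be connected with $k\ge 2$, let $\theta$ be admissible, and put $a_j=n-1-q_j\ge0$. Suppose that every nonempty $S$ with $s:=\lceil\theta(S)\rceil<r$ satisfies*
$$a(S)\le ns,\quad\text{with strict inequality if } s=r_C(S).\tag{$*$}$$
*Then*
$$N(C;q)=\int_{R_\theta}\frac{\prod_j(1+\psi_j)^{a_j}}{c(\mathcal E^\vee)^n}.$$

The right side is a polynomial of degree $\delta$ in $(n,q)$. The case $\delta=0$ recovers Li's formula for orbit closures.

**Theorem 3.** *For any $C$, let $\mu_n$ be the largest invariant $N(C;q)$ when $C$ is placed in $\mathbb C^n$.*

(a) *As $n\to\infty$, we have $\mu_n=\Theta(n^\delta)$.*

(b) *If $\delta=0$, then $\mu_n=\#R$. If $\delta>0$, then $\mu_n\ge\lfloor (n-r)/2\rfloor+1$.*

*In particular, for $n\ge r+2$, all $N(C;q)$ lie in $\{0,1\}$ if and only if $C$ is projectively unique.*

Four distinct collinear points have $\delta=1$ and $\mu_2=\mu_3=1$, so the bound $n\ge r+2$ is sharp. We do not characterize the $\{0,1\}$ property for $n=r$ or $n=r+1$.

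**Theorem 4.** *The hierarchy conjecture is false for every $n\ge3$. There is a counterexample with $n+5$ points, and one with $n+6$ points in which $D$ spans $\mathbb C^n$.*

**Theorem 5.** *The determination conjecture is false for every $n\ge3$. Even when $R$ is an irreducible rational curve, the solutions of the three conditions can span an affine space of arbitrarily large dimension.*

## 2. Preliminaries

We use five standard facts.

**(P1) Degeneration** [MS, Ch. 8]. Let a torus act diagonally on an affine space. The class of an invariant subvariety is preserved by equivariant flat degeneration. It is a nonnegative integer combination of classes of coordinate subspaces. The class of a coordinate subspace is the product of the weights of its vanishing coordinates.

**(P2) Slices.** Let $\Sigma\subset\mathbb C^{n\times k}$ be smooth, locally closed, invariant under a subtorus of $G$, and everywhere transversal to the $G$-orbits. Then $G\times\Sigma\to\mathbb C^{n\times k}$ is a smooth morphism. Hence $Y_C\cap\Sigma$ is reduced, has the same codimension as $Y_C$, and is the closure of $X_C\cap\Sigma$ in $\Sigma$. Its equivariant class is the restriction of $[Y_C]$.

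**(P3) Transversality** [Kl]. In a homogeneous space, a general translate of a subvariety meets a subvariety of complementary dimension transversally. The intersection points lie in any prescribed dense open subsets of the two subvarieties. In particular, the points counted by $N(C;q)$ lie in $\mathbb PX_C$.

**(P4) Normal form** [BrL]. Fix a basis $B$ of the matroid. Let $\Gamma$ be the bipartite graph joining $i\in B$ to $j\notin B$ when $v_i$ occurs in the expansion of $v_j$, and fix a maximal forest in $\Gamma$. Each orbit of $r\times k$ realizations has a unique member that is the identity in the columns $B$ and has entries $1$ on the forest. This embeds $R$ in $\mathbb C^{r\times k}$.

If $C$ is connected, the map $(v,[A])\mapsto([Av_j])_j$ is a bijection onto $\mathbb PX_C$, where $v\in R$ and $A:\mathbb C^r\to\mathbb C^n$ is injective. Thus
$$\dim\mathbb PY_C=nr-1+\delta .\tag{1}$$
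In general, $Y_C$, $R$ and $\mathcal N_C$ are products over the connected components of the matroid.

**(P5) Stabilizers.** The group $G_D$ is the unit group of the algebra of pairs $(A,Z)$ with $Z$ diagonal and $AD=DZ$. So it is an extension of a product of general linear groups by a unipotent group. Hence $\phi_D(f)=0$ if and only if $f$ restricts to zero on a maximal torus $T_D$ of $G_D$.

## 3. Proof of Theorem 1

### Part (a)

By (P1), only exponents $q_j\le n$ occur in $[Y_C]$, so we assume this bound. Write $\lambda=(\lambda_1,\dots,\lambda_m)$ with $m\ge1$, allowing zero parts, and let $|\lambda|+|q|=\operatorname{codim}Y_C$.

Put $E=\mathbb C^{m+n}$. Let $W$ be the set of tuples of vectors
$$(f_1,\dots,f_m;\ g_1,\dots,g_n;\ w_1,\dots,w_m;\ u_1,\dots,u_k)$$
in $E$ such that:

1. the $f_i$ and the $g_l$ together form a basis;
2. $w_i\in\mathbb C^*f_i+\langle g_1,\dots,g_{\lambda_i}\rangle$ for each $i$;
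3. the images of the $u_j$ in $E/K$ have rank function $r_C$, where $K=\langle w_1,\dots,w_m\rangle$.

Let $C^\lambda$ be a general point of any component of $W$. Let $q^\lambda$ be $0$ at each $f_i$ and $g_l$, be $m+n-1$ at each $w_i$, and be $q_j$ at $u_j$.

We first check that the matroid of $C^\lambda$ does not depend on the component. The triples $(f,g,w)$ form an irreducible variety. Expanding the $u_j$ in the basis $(g,w)$ identifies $W$ with the product of this variety and $X_C\times\mathbb C^{m\times k}$.

At a general point of any component, the span $\langle u_J\rangle$ has dimension $\min(|J|,r_C(J)+m)$, and its image in $E/K$ has dimension $r_C(J)$. These two numbers determine the orbit of $\langle u_J\rangle$ under the stabilizer of $K$ in $GL(E)$. This stabilizer is connected, so its action on $u$ alone preserves the component. Hence $\langle u_J\rangle$ is a general member of that orbit. The dimension of its sum with the span of any subset of $(f,g,w)$ is therefore the same on all components, as claimed.

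Conditions 1–3 are rank conditions. It follows that $X_{C^\lambda}$ is a dense subset of $W$. Its codimension is $\sum_i(m+n-1-\lambda_i)+\operatorname{codim}Y_C=|q^\lambda|$.

We now adapt the intersection argument of [FNR, §6]. Let $\mathcal Q$ be the quotient bundle on $\mathrm{Gr}(m,E)$, and put
$$\mathcal V=\{(K,[u_1],\dots,[u_k]) : (u_j\bmod K)_j\in Y_C\}\subset \mathrm{Gr}(m,E)\times\mathbb P(E)^k .$$
In a local trivialization of $\mathcal Q$, the map $(K,u)\mapsto(u_j\bmod K)_j$ is a submersion. Hence
$$[\mathcal V]=\sum_{\nu,p}\kappa_{\nu,p}\,\Delta_\nu(c(\mathcal Q))\,h^p,$$
where the $h_j$ are the hyperplane classes. Also, condition 3 defines a dense open subset of $\mathcal V$.

Fix general points $[f_i]$ and $[g_l]$. Condition 2 describes reduced echelon forms. So $([w_i])\mapsto K$ is a bijection onto a general translate of a Schubert cell of dimension $|\lambda|$. By Giambelli's formula and duality [Fu, §14.7], the integral of $\Delta_\nu(c(\mathcal Q))$ over the closure $\Omega$ of this cell is $1$ if $\nu=\lambda$ and $0$ otherwise.

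By (P3), $N(C^\lambda;q^\lambda)$ is the intersection number of $\mathcal V$ with $\Omega\times\prod_j\mathbb P^{q_j}$. This number is $\kappa_{\lambda,q}$. ∎

### Part (b)

Let $\mathrm{Gr}$ be the Grassmannian of codimension $r$ subspaces $\mathcal K\subset\mathbb C^k$. Let $X\subset\mathrm{Gr}$ be the closure of the set of kernels of matrices in $X_C$. The total space of $\mathrm{Hom}(\mathbb C^k/\mathcal K,\mathbb C^n)|_X$ maps properly and birationally onto $Y_C$. Hence, equivariantly,
$$[Y_C]=\int_{\mathrm{Gr}}[X]\cdot c_{\rm top}(\mathrm{Hom}(\mathcal K,\mathbb C^n)).$$

Let $p_B$ be the restriction of $[X]$ to the fixed point spanned by the coordinate vectors outside $B$. The product of the tangent weights there is $\varepsilon_B=\prod_{i\in B,\,j\notin B}(x_j-x_i)$. Localization gives (compare [FNR, Theorem 7.1] and [BF])
$$[Y_C]=\sum_{|B|=r}\frac{p_B}{\varepsilon_B}\prod_{j\notin B}\prod_{l=1}^n(\gamma_l+x_j).\tag{2}$$
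Setting $\gamma=0$ gives
$$\mathcal N_C=\sum_{|B'|=r}\frac{p_{B'}}{\varepsilon_{B'}}\prod_{j\notin B'}x_j^n.\tag{3}$$

Fix $B$ and multiply (3) by $\Pi_B$. Each summand becomes a polynomial in $(x_i)_{i\in B}$ over the field $\mathbb Q(x_j:j\notin B)$. If $B'\ne B$, the summand is divisible by $x_i^n$ for any $i\in B\setminus B'$.

Consider the summand $B'=B$. By (P1), applied to the affine chart at the fixed point, $p_B$ has degree at most $k-r$ in each $x_i$ with $i\in B$. The Vandermonde product $\Pi_B/\varepsilon_B$ has degree $r-1$ in $x_i$. So this summand has degree at most $k-1<n$ in each such $x_i$. Therefore
$$\tau_B(\Pi_B\mathcal N_C)=\Pi_B\,\frac{p_B}{\varepsilon_B}\prod_{j\notin B}x_j^n .$$
Substituting into (2) proves the formula. ∎

The polynomials $p_B$ do not depend on $n$. So the invariants of $C$ in $\mathbb P^{k-1}$ also give its class in every smaller ambient space.

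### Part (c)

For $I\subset\{4,\dots,k\}$, let $C_I$ have first columns $e_1,e_2,e_1+e_2$. For $j\ge4$, let its $j$-th column be $e_1$ if $j\in I$ and $e_2$ otherwise.

By (1), $\sum_j(n-1-q_j)=2n-1<k-3$. So for each $q$, some point with index $j\ge4$ is unconstrained, and $N(C_I;q)$ does not depend on whether $j\in I$. Hence $\sum_I(-1)^{|I|}\mathcal N_{C_I}=0$.

Now set $\gamma_1=d_1$ and $\gamma_2=d_2$ in (2). Only the term $B=\{1,2\}$ survives, and it equals $p_B$ times a nonzero factor independent of $I$. In the chart at this fixed point, $X$ is a coordinate subspace, so
$$p_B=\prod_{j\in I}(d_2-d_j)\prod_{j\ge4,\ j\notin I}(d_1-d_j).$$
The alternating sum of these products is $(d_1-d_2)^{k-3}$. Thus $\sum_I(-1)^{|I|}[Y_{C_I}]\neq0$. ∎

## 4. Proof of Theorem 2

Consider the $k$-tuples of points of $\mathbb P^{r-1}$ in which every nonempty proper subset $S$ has rank greater than $\theta(S)$. These are the stable points for the weights $\theta$, and there are no strictly semistable points [Do, Ch. 11]. Stable tuples span and are connected, so $PGL_r$ acts freely on them.

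The quotient $\mathcal M_\theta$ is projective. The bundles $\mathcal O_j(-1)\otimes\mathcal O_1(1)\subset\mathbb C^r\otimes\mathcal O_1(1)$ descend to bundles $\mathcal L_j\subset\mathcal E$ on it. The class
$$H=\sum_j\theta_j\psi_j+c_1(\mathcal E)$$
is the descent of $\mathcal O(\theta_1,\dots,\theta_k)$, so it is ample. Since $\theta$ is admissible, every realization of $C$ is stable. We let $R_\theta$ be the closure of $R$ in $\mathcal M_\theta$.

We count solutions as zeros of a section, in the spirit of the count of quiver subrepresentations in [CB]. Let $P\to R_\theta$ be the bundle of lines $[A]$ in $\mathrm{Hom}(\mathcal E,\mathbb C^n)$. By (1), $P$ has pure dimension $nr-1+\delta=|a|$. Put $F=\bigoplus_j(\mathcal L_j^\vee)^{\oplus a_j}$. General linear maps $\beta_j:\mathbb C^n\to\mathbb C^{a_j}$ define a section
$$\sigma=(\beta_j\circ A|_{\mathcal L_j})_j$$
of the bundle $F\otimes\mathcal O_P(1)$, which has rank $|a|$.

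Let $P_S\subset P$ be the locus where $\{j:A\mathcal L_j=0\}=S$. We claim that $\sigma$ has no zeros on $P_S$ when $S\ne\emptyset$.

On $P_S$, the nonzero map $A$ kills the span of the $\mathcal L_j$ with $j\in S$. This span has dimension $s'\ge s=\lceil\theta(S)\rceil$. If $s=r$, then $P_S$ is empty. Otherwise
$$\dim P_S\le\delta+n(r-s)-1=|a|-ns .$$
This inequality is strict if $s<r_C(S)$, because the locus $s'=s$ then lies over the boundary $R_\theta\setminus R$. In either case, $(*)$ gives
$$\dim P_S<|a|-a(S).$$
As the $\beta_j$ vary, they generate on $P_S$ the summands of $F\otimes\mathcal O_P(1)$ with $j\notin S$. These summands have total rank $|a|-a(S)$, which proves the claim.

On $P_\emptyset$, the sections generate the whole bundle. So the zeros of $\sigma$ are finite in number and reduced, and they lie in the dense open set where $A$ is injective and the base point is in $R$. By (P4), they correspond to the points of $\mathbb PX_C$ with $j$-th entry in $\mathbb P(\ker\beta_j)$ for all $j$. Hence
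$$N(C;q)=\int_Pc_{|a|}(F\otimes\mathcal O_P(1))=\int_{R_\theta}\frac{c(F)}{c(\mathcal E^\vee)^n}.$$
The last equality is the definition of Segre classes [Fu, Ch. 3]. ∎

## 5. Proof of Theorem 3

By (P4) we may assume that $C$ is connected. The case $k=1$ is trivial, so let $k\ge2$.

### Growth

Fix an admissible $\theta$, and choose integer vectors $a=n\theta+O(1)$ with $|a|=nr-1+\delta$. For large $n$, we have $0\le a_j\le n-1$ and $(*)$ holds. Theorem 2 gives
$$N(C;q)=\frac{n^\delta}{\delta!}\int_{R_\theta}H^\delta+O(n^{\delta-1}).$$
The integral is positive because $H$ is ample.

For the upper bound, let $\overline R\subset\mathbb P^{rk}$ be the closure of the set of normal forms. The solutions counted by $N(C;q)$ are isolated points of a linear section of $\overline R\times\mathbb P^{nr-1}$ in its Segre embedding. Bézout's inequality [Fu, §12.3] gives
$$N(C;q)\le\binom{nr-1+\delta}{\delta}\deg\overline R .$$
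This proves (a).

### The case $\delta=0$

Some $N(C;q)$ is nonzero, because $\mathbb PY_C$ is a nonempty projective variety. Take any such $q$.

For nonempty $S$, the projection of $\mathbb PY_C$ to the factors in $S$ has dimension at most $nr_C(S)-1$. Hence $a(S)<nr_C(S)$. It follows that $\theta_j=(a_j+1/k)/n$ is admissible and satisfies $(*)$. Theorem 2 gives $N(C;q)=\#R$.

### The case $\delta>0$

*Step 1: a varying cross-ratio.* It is known that cross-ratios control realizations (see [BL]). We give the short argument that we need.

Write realizations with the identity in the columns $B$, as in (P4). For a cycle $i_1j_1i_2j_2\cdots i_lj_l$ of $\Gamma$, let $\alpha_s$ and $\beta_s$ be the entries at $(i_s,j_s)$ and $(i_{s+1},j_s)$, with indices modulo $l$. The product $\rho=\prod_s\alpha_s/\beta_s$ is a function on $R$. The nonzero entries of the normal form outside the basis and the forest are such products, so some $\rho$ takes infinitely many values.

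Take a shortest cycle with this property. It has no chord, since a chord would factor $\rho$ into the products for two shorter cycles. Put
$$I=(B\setminus\{i_1,\dots,i_l\})\cup\{j_2,\dots,j_{l-1}\},\qquad J=\{i_1,i_2,j_1,j_l\}.$$
Modulo $\langle v_I\rangle$, we have $v_{i_{s+1}}\equiv-(\alpha_s/\beta_s)v_{i_s}$ for $2\le s\le l-1$. So $I\cup\{i_1,i_2\}$ is a basis, and
$$v_{j_1}\equiv\alpha_1v_{i_1}+\beta_1v_{i_2},\qquad v_{j_l}\equiv\beta_lv_{i_1}+(-1)^l\alpha_l\prod_{s=2}^{l-1}\frac{\alpha_s}{\beta_s}\;v_{i_2}.$$
Thus, modulo $\langle v_I\rangle$, the four vectors indexed by $J$ have rank $2$ and cross-ratio $(-1)^l\rho$.

*Step 2: slicing.* Put $b=n-r$. Let $\Sigma$ be the slice on which the $r-2$ columns in $I$ are $e_{b+3},\dots,e_n$. Let $T'$ be the torus scaling the other columns. By (P2), the $T'$-equivariant class of $Y_C\cap\Sigma$ is $\mathcal N_C$ with $x_i=0$ for $i\in I$.

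Every orbit in $X_C$ meets $\Sigma$. So some component $Z$ of $Y_C\cap\Sigma$ has nonconstant $\rho$. By (P1), all coefficients of $[Z]$ are at most $\mu_n$.

*Step 3: projecting.* Forgetting a coordinate cannot increase the largest coefficient of the class of an irreducible invariant variety $Z$. To see this, let the coordinate have weight $x_j$, and let $Z'$ be the closure of the image.

If $Z=Z'\times\mathbb C$, then $[Z]=[Z']$. Otherwise $\dim Z'=\dim Z$. Scaling the coordinate to zero then gives a flat limit of $Z$ that has $Z'\times\{0\}$ as a component. So $[Z]-x_j[Z']$ has nonnegative coefficients, by (P1).

Apply this repeatedly, keeping only the first $b+2$ rows and the columns $J$. The closure of the image is invariant under $GL_{b+2}\times(\mathbb C^*)^4$. It consists of matrices of rank at most $2$, and it contains infinitely many cross-ratios. So it is the whole variety of $(b+2)\times4$ matrices of rank at most $2$.

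By (3) with all $p_{B'}=1$, the class of this variety is the Schur polynomial $s_{(b,b)}$ in four variables. The coefficient of $x^q$ in $s_{(b,b)}$ is $\dim(\bigotimes_j\mathrm{Sym}^{q_j}\mathbb C^2)^{SL_2}$. For $q=(\lfloor b/2\rfloor,\lceil b/2\rceil,\lfloor b/2\rfloor,\lceil b/2\rceil)$, the Clebsch–Gordan rule gives $\lfloor b/2\rfloor+1$. ∎

## 6. Proof of Theorem 4

First let $n=3$, and put
$$C=\begin{pmatrix}3&3&1&1&0&1&2&1\\3&1&0&0&1&3&1&1\\1&1&0&1&0&1&1&0\end{pmatrix},\qquad
D=\begin{pmatrix}1&1&1&1&0&0&0&0\\0&0&0&0&1&1&1&1\\0&0&0&0&0&0&0&0\end{pmatrix}.$$
The points $3,5,8$ of $C$ lie at infinity. The points $1,2,7,4,6$ form an affine pentagon with no three vertices collinear. The dependent triples are exactly
$$358,\quad456,\quad136,\quad478,\quad237,\quad125 .$$
The columns of $D$ give two independent points, so the conjecture applies to $D$.

Let $\Sigma$ be the set of matrices with
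$$v_3=e_1,\quad v_5=e_2,\quad v_j=(1,y_j,z_j)\ \ (j=1,2,4),\quad v_j=(y_j,1,z_j)\ \ (j=6,7,8)$$
and $y_4y_8\ne1$. This is a slice as in (P2), with $D$ at its origin. It contains a column rescaling of $C$.

The torus $T_D$ acts by $\mathrm{diag}(t_1,t_2,t_3)$, dividing the first four columns by $t_1$ and the last four by $t_2$. It multiplies $y_1,y_2,y_4$ by $t_2/t_1$, and it multiplies $y_6,y_7,y_8$ by $t_1/t_2$. In particular, it preserves $\Sigma$.

On $\Sigma$, the first five collinearities read
$$z_8=0,\quad z_6=y_6z_4,\quad z_1=y_1z_6,\quad z_7=\frac{y_7-y_8}{1-y_4y_8}\,z_4,\quad z_2=y_2z_7 .$$
They define a smooth invariant subvariety $\Sigma'$ with coordinates $y_1,y_2,y_4,y_6,y_7,y_8,z_4$. The sixth collinearity is $z_1=z_2$. On $\Sigma'$ it becomes $z_4Q=0$, where
$$Q=y_1y_6(1-y_4y_8)-y_2(y_7-y_8).$$

If $z_4=0$, then all $z_j$ vanish and the matrix has rank $2$. Hence $X_C\cap\Sigma$ lies in the hypersurface $\{Q=0\}\subset\Sigma'$. It is the nonempty open subset of this hypersurface on which all other triples are independent. The polynomial $Q$ is irreducible, since it is linear in $y_1$ with coprime coefficients. By (P2),
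$$Y_C\cap\Sigma=\{Q=0\}\subset\Sigma'.$$

The origin lies on this hypersurface, so $D\in Y_C$. Since $X_D$ is the orbit of $D$, we get $Y_D\subset Y_C$.

On the other hand, $Q$ is a $T_D$-invariant function. Its divisor therefore has equivariant class zero in $\Sigma'$, and hence also in $\Sigma$. Restricting to the origin and using (P2) and (P5), we get $\phi_D[Y_C]=0$. This contradicts the conjecture.

For $n>3$, give the eight columns of $C$ general entries in $n-3$ new rows, and append the columns $e_4,\dots,e_n$. Append the same columns to $D$. Use the slice on which the new columns are fixed and the upper left $3\times8$ block lies in $\Sigma$. The new matroid variety meets this slice in $\{Q=0\}\times\mathbb C^{8(n-3)}$, and $Q$ is still invariant. So the same argument applies.

Finally, append a general vector to $C$ and append $e_3$ to $D$. This multiplies $Y_C$ by $\mathbb C^n$ and leaves its class unchanged. We obtain a counterexample in which $D$ spans. ∎

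## 7. Proof of Theorem 5

Fix $n\ge3$. We construct a configuration with a one-dimensional moduli space and very many degenerations to two points. Linear relations among these degenerations then give additional solutions.

### The configuration

Let $\ell_1,\dots,\ell_m$ be the first $m$ primes, and let $M$ be their product. By Bertrand's postulate, $M\le2^{m^2}$. Choose a set $\Lambda$ of nonnegative integers that contains $0$, $1$ and every $M/\ell_i$, and in which each element greater than $1$ is a sum of two positive elements, possibly equal. Using binary expansions, we can take $|\Lambda|=O(m^3)$.

Let $C(t)$ consist of $e_1,e_2,e_3\in\mathbb C^n$ and the vectors
$$u_b=e_1-t^be_2,\qquad u'_b=e_2-t^be_3,\qquad u''_b=e_1-t^be_3\qquad(b\in\Lambda).$$
This is a form of von Staudt's multiplication construction. It has $k=O(m^3)$ columns. Number them so that $u_0$ is column $1$ and $e_3$ is column $2$. Let $C=C(t)$ for a transcendental $t$. Then $C$ is connected of rank $3$.

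Any realization of $C$ can be moved by $G$ so that its three basis vectors are $e_1,e_2,e_3$ and
$$u_b=e_1-\alpha_be_2,\qquad u_b'=e_2-\beta_be_3,\qquad u_b''=e_1-\eta_be_3,\qquad\alpha_0=\beta_0=1.$$
Whenever $b,b',b+b'\in\Lambda$, the dependence of $u_b,u'_{b'},u''_{b+b'}$ gives $\eta_{b+b'}=\alpha_b\beta_{b'}$. Taking $b=0$ or $b'=0$ gives $\alpha=\beta=\eta$. Induction then gives $\alpha_b=\alpha_1^{\,b}$.

Conversely, $C(t)\in X_C$ for all but finitely many $t$. So $R$ is an open subset of the affine line, $Y_C$ is irreducible, and $C(t)\in Y_C$ for every $t$. By (1),
$$\operatorname{codim}Y_C=(n-1)k-3n.\tag{4}$$

### Coordinate subspaces in $Y_C$

For $S\subset[k]$, let $E_S$ be the space of matrices whose $j$-th column lies in $\mathbb Ce_1$ for $j\in S$ and in $\mathbb Ce_2$ for $j\notin S$.

Let $\zeta$ be a root of unity whose order $o$ divides $M$. Let $S$ index the columns of $C(\zeta)$ proportional to $u_0$. These are the $u_b$ with $o\mid b$. Now $o$ divides $M/\ell_i$ exactly when $\ell_i\nmid o$. So the $2^m$ divisors of $M$ give a family $\mathcal F$ of $2^m$ distinct sets $S$. Each of them contains $1$ and does not contain $2$.

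We claim that $E_S\subset Y_C$ for $S\in\mathcal F$. Change coordinates so that $u_0=e_1$ and every column of $C(\zeta)$ outside $S$ has nonzero second coordinate. Divide the second row by $\epsilon$, multiply the columns outside $S$ by $\epsilon$, and let $\epsilon\to0$. The limit lies in $Y_C$, and its column rescalings are dense in $E_S$. This proves the claim.

### The additional solutions

The class of $E_S$ for the diagonal torus of $G$ is
$$[E_S]=\Xi\prod_{j\in S}(\gamma_2-d_j)\prod_{j\notin S}(\gamma_1-d_j)=\Xi\sum_{I\subset S}(\gamma_2-\gamma_1)^{|I|}\prod_{j\notin I}(\gamma_1-d_j),\tag{5}$$
where $\Xi=\prod_{i\ge3}\prod_j(\gamma_i-d_j)$.

Put $L=(n+1)^2$. Consider the lattice of vectors $\omega\in\mathbb Z^{\mathcal F}$ such that
$$\sum_{S\in\mathcal F,\ S\supset I}\omega_S=0\qquad\text{for all } I\subset[k]\text{ with }|I|<L .$$
Its rank is at least $2^m-(k+1)^L$, which tends to infinity with $m$. For $\omega$ in this lattice, (5) shows that
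$$h_\omega=(\gamma_2-\gamma_1)^{-L}\sum_S\omega_S[E_S]$$
is a polynomial with integer coefficients. Let $\mathfrak S_n$ permute the $\gamma_i$, and define
$$\Phi_\omega=(d_1-d_2)\prod_{i\ne i'}(\gamma_i-\gamma_{i'})\sum_{\pi\in\mathfrak S_n}\pi(h_\omega)\ \in\mathbb Z[c,d].$$
We check that the polynomials $[Y_C]+\Phi_\omega$ are distinct solutions.

*Degree.* The polynomial $\Phi_\omega$ is homogeneous of degree $1+n(n-1)+(n-1)k-L=(n-1)k-3n$. This agrees with (4).

*Enumeration and width.* The two prefactors give $\Phi_\omega|_{c=0}=0$ and $\Phi_\omega|_{d=0}=0$. The class $[Y_C]$ satisfies both conditions by [FNR, Theorems 5.3 and 7.4], so $[Y_C]+\Phi_\omega$ does too.

*Interpolation.* Let $D\notin Y_C$, so that $\phi_D[Y_C]=0$. After translating $D$ by $GL_n$, we may assume that $T_D$ is diagonal. Each subspace $\pi(E_S)$ lies in $Y_C$ and so misses $D$. Its class therefore restricts to zero in $H^*(BT_D)$. It follows that
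$$(\gamma_{\pi(2)}-\gamma_{\pi(1)})^L\,\pi(h_\omega)=0\quad\text{in }H^*(BT_D)$$
for every $\pi$. This ring is a domain. So either some $\gamma_i-\gamma_{i'}$ with $i\neq i'$ restricts to zero, or every $\pi(h_\omega)$ does. In both cases $\phi_D(\Phi_\omega)=0$, by (P5).

*Distinctness.* Fix $S\in\mathcal F$. Substitute $d_j=\gamma_1$ for $j\in S$ and $d_j=\gamma_2$ for $j\notin S$. All sets in $\mathcal F$ contain $1$ and omit $2$. Hence $\pi[E_{S'}]$ remains nonzero exactly when $\pi(1)=1$, $\pi(2)=2$ and $S'=S$. So $\Phi_\omega$ becomes $\omega_S$ times a nonzero expression independent of $\omega$. The linear map $\omega\mapsto\Phi_\omega$ is therefore injective. ∎

**Remark.** Imposing the width bound on all of $f$, rather than on $f|_{d=0}$, does not repair the conjecture. Append $3n$ general vectors to $C$. The new configuration spans $\mathbb C^n$ and has the same class, and the polynomials above remain solutions. The width of $\Phi_\omega$ is its degree in $\gamma_1$. This is at most $k+2(n-1)$, which is below the new bound $k+2n$.
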